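\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\nc}{\newcommand}
\nc{\ggo}{\mathfrak{g}} \nc{\hg}{\mathfrak{h}} \nc{\vg}{\mathfrak{v}}
\nc{\ug}{\mathfrak{u}} \nc{\spg}{\mathfrak{sp}} \nc{\ig}{\mathfrak{i}}
\nc{\RR}{\mathbb{R}} \nc{\QQ}{\mathbb{Q}}
\nc{\bca}{\mathcal{B}} \nc{\dca}{\mathcal{D}} \nc{\lca}{\mathcal{L}}
\nc{\sca}{\mathcal{S}} \nc{\uca}{\mathcal{U}}
\nc{\unm}{\tfrac{1}{2}} \nc{\unc}{\tfrac{1}{4}}
\nc{\la}{\langle} \nc{\ra}{\rangle} \nc{\eps}{\varepsilon} \nc{\vp}{\varphi}
\nc{\ad}{\operatorname{ad}} \nc{\tr}{\operatorname{tr}} \nc{\Der}{\operatorname{Der}}
\nc{\Aut}{\operatorname{Aut}} \nc{\Ricci}{\operatorname{Ric}}
\nc{\Ricac}{\operatorname{Ric}^{ac}} \nc{\ricci}{\operatorname{Rc}}
\nc{\Gr}{\operatorname{Gr}} \nc{\sgn}{\operatorname{sgn}}
\nc{\Spe}{\mathrm{Sp}} \nc{\U}{\mathrm{U}} \nc{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
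\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Chaos in the symplectic curvature flow on nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the symplectic curvature flow of invariant almost-K\"ahler structures on compact $3$-step nilmanifolds is dynamically universal: up to an arbitrarily small perturbation, every smooth vector field on a ball occurs as the rescaled flow on a family of pairwise non-homothetic metrics. In particular, there are immortal type-III solutions whose blow-down limits form a closed orbit or a strange attractor and include no soliton. We also obtain expanding breathers which are not solitons, solitons which are not algebraic, and symplectic nilpotent Lie groups with arbitrarily many non-homothetic solitons.
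\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A curvature flow is expected to simplify the structure it evolves. For an immortal homogeneous solution this has a precise meaning: after rescaling by $1/t$, the solution should approach expanding solitons. This is known for the Ricci flow on nilmanifolds \cite{nilRF} and on all homogeneous spaces \cite{BL}, for the pluriclosed flow on nilmanifolds \cite{AL} and on large classes of solvable groups \cite{FLS}, and for the hermitian curvature flow on complex unimodular Lie groups \cite{LPV}. For the Chern-Ricci flow on Lie groups, Lauret \cite{L} proved that the normalized bracket flow always converges to a soliton.

The {\it symplectic curvature flow} (SCF) of Streets and Tian \cite{ST} evolves an almost-K\"ahler structure $(\omega,g,J)$ by
\begin{equation}\label{SCF}
\tfrac{\partial}{\partial t}\omega=-2p, \qquad
\tfrac{\partial}{\partial t}g=-2p^{1,1}(\cdot,J\cdot)-2\ricci^{(2,0)+(0,2)},
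\end{equation}
where $p$ is the Chern-Ricci form and $\ricci$ is the Ricci tensor. Invariant solutions on Lie groups and their compact quotients were studied in \cite{Pk,L,Frn,LW}. On a $2$-step nilpotent group one has $p=0$, the associated flow of Lie brackets is a gradient flow, and the rescaled solutions converge to solitons \cite[Section 9.1]{L}. Convergence to solitons was also found in the examples with $p\neq 0$ of \cite[Section 9.2]{L}, and in the families treated in \cite{LW}.

Three basic questions were left open by these works. Can the normalized bracket flow be chaotic \cite[Section 7.1]{L}? Is every soliton algebraic \cite[Section 7.1]{L}? Is a soliton on a given symplectic Lie group unique up to equivalence and scaling \cite[Section 1]{LW}? Our aim in this paper is to answer all three, by showing that from nilpotency step $3$ on the flow can have essentially any long-time behavior.

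\subsection*{Universality}
Two Riemannian manifolds are called {\it homothetic} if they are isometric up to scaling.

\begin{theorem}\label{main}
Let $\bca\subset\RR^d$ be an open ball, $F$ a smooth vector field on $\overline{\bca}$, and $\uca$ a neighborhood of $F$ in the $C^k$ topology, where $d,k\geq 1$. Then there exist
\begin{itemize}
\item a simply connected $3$-step nilpotent Lie group $G$ which admits a lattice, with a left-invariant symplectic form $\omega$,
\item a $C^k$ family $g_x$, $x\in\overline{\bca}$, of left-invariant metrics compatible with $\omega$,
\item a vector field $\wt{F}\in\uca$ and a number $\eta>0$,
\end{itemize}
with the following properties.
\begin{itemize}
\item[(i)] Let $x(\cdot)$ be an integral curve of $\wt F$, and let $(\omega(t),g(t))$ be the left-invariant SCF-solution with $(\omega(1),g(1))=(\omega,g_{x(0)})$. As long as the curve stays in $\bca$, the solution exists and there are $\vp_t\in\Aut(G)$ such that
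$$
(\omega(t),g(t))=t\,\vp_t^*\big(\omega,\,g_{x(\eta^2\log t)}\big).
$$
\item[(ii)] The metrics $g_x$ are pairwise non-homothetic.
\item[(iii)] For $x\in\bca$, the structure $(\omega,g_x)$ is a soliton if and only if $\wt F(x)=0$. In that case it is expanding and not algebraic.
\end{itemize}
\end{theorem}

Thus the flow of $\wt F$ embeds in the moduli space of almost-K\"ahler structures up to scaling. The word soliton in (iii) may be understood in the widest sense, with arbitrary diffeomorphisms allowed (see Section \ref{sec-not}). By the result quoted above, step $3$ is optimal.

\subsection*{Long-time behavior}
The solutions in Theorem \ref{main} descend to the compact nilmanifolds $\Gamma\backslash G$. A {\it blow-down limit} of an immortal solution is a pointed Cheeger-Gromov limit of the universal cover, endowed with $\frac{1}{t_i}(\omega(t_i),g(t_i))$, for some $t_i\to\infty$.

\begin{corollary}\label{cor-lim}
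Let $\sca$ be a compact hyperbolic invariant set of a smooth vector field on $\RR^d$. Assume that $\sca$ contains no zeros and is the forward limit set of one of its points. Then there is an immortal type-III SCF-solution on a compact $3$-step nilmanifold such that the rescaled flow on its set of blow-down limits is orbit equivalent to the flow on $\sca$. None of these limits is a soliton.
\end{corollary}

One may take for $\sca$ a hyperbolic closed orbit, the suspension of a horseshoe or of a solenoid attractor, or the geodesic flow of a closed hyperbolic surface.

Convergence to solitons is usually derived from a monotone quantity in the spirit of Perelman's entropy (see e.g. \cite{BL}). Closed orbits exclude such a quantity for SCF.

\begin{corollary}\label{cor-br}
On some $3$-step nilpotent Lie group $G$ with a lattice, there is a left-invariant SCF-solution, defined for $t>0$, which is not a soliton and satisfies
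$$
(\omega(at),g(at))=a\,\vp^*(\omega(t),g(t)), \qquad\forall t>0,
$$
for some $a>1$ and $\vp\in\Aut(G)$. Hence no function of left-invariant almost-K\"ahler structures on $G$ which is invariant under scaling and automorphisms can be monotone along SCF and constant only along solitons.
\end{corollary}

\subsection*{Solitons}
Every homogeneous Ricci soliton is algebraic with respect to a suitable group \cite{Jbl}, and the SCF-solitons found in \cite{L,Frn,LW} are all algebraic. Non-algebraic solitons were known for the Laplacian flow of $G_2$-structures \cite{LG2}.

\begin{corollary}\label{cor-sol}
For any positive integer $N$, there is a symplectic $3$-step nilpotent Lie group with $N$ compatible, pairwise non-homothetic, left-invariant expanding SCF-solitons, none of which is algebraic.
\end{corollary}

In particular, the converse of \cite[Proposition 7.4]{L} is false.

\subsection*{Method}
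Our tool is the bracket flow of \cite{L}. The Lie algebra of $G$ is a semidirect product of $d+1$ copies of a six-dimensional algebra with a large sum of symplectic modules (Section \ref{sec-fam}). Some of the modules are repeated many times. They force each copy to stay near a soliton, leaving free one scale parameter, and the $d$ ratios of these scales are the coordinates $x$. The remaining modules feel $x$ and produce a Chern-Ricci form whose dependence on $x$ can be prescribed almost at will (Appendix \ref{app}). This form shears the repeated modules, and the shear changes the speed of the scale parameters (Sections \ref{sec-BF} and \ref{sec-slow}).

The general strategy of realizing prescribed vector fields on invariant manifolds is borrowed from other subjects; see \cite{Pol} for parabolic equations, \cite{FN} for neural networks, and \cite{Tao,TdL} for the Euler equations. The use of a unitary gauge in the bracket flow follows \cite{BL,AL}.

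\section{Some notation}\label{sec-not}

We fix a vector space $\ggo$ of dimension $2n$ with a compatible triple $(\omega_0,g_0,J)$, so that $\omega_0=g_0(J\cdot,\cdot)$, and we write $g_0=\la\cdot,\cdot\ra$ and $\bar e:=Je$. A set of vectors is an {\it adapted basis} if together with its image under $J$ it is an orthonormal basis. A Lie bracket $\mu$ on $\ggo$ for which $\omega_0$ is closed defines an almost-K\"ahler simply connected Lie group $(G_\mu,\omega_0,g_0)$. If $\mu$ is nilpotent, then its Chern-Ricci form and Ricci operator are given by (see \cite[Sections 6 and 10]{L})
\begin{align}
p(X,Y)&=-\unm\tr\big(J\ad\mu(X,Y)\big), \label{p}\\
\la\Ricci X,Y\ra&=-\unm\sum_a\la\mu(X,e_a),\mu(Y,e_a)\ra+\unc\la\Gr_\mu X,Y\ra. \label{ric}
\end{align}
Here $\{e_a\}$ is an orthonormal basis and
$$
\la\Gr_\mu X,Y\ra:=\sum_{a,b}\la\mu(e_a,e_b),X\ra\la\mu(e_a,e_b),Y\ra.
$$
Note that $\tr\Gr_\mu=|\mu|^2$. We define $P$ by $p=\omega_0(P\cdot,\cdot)$, and for any operator $\Lambda$ we set
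$$
\Lambda^{c}:=\unm(\Lambda-J\Lambda J), \quad \Lambda^{ac}:=\unm(\Lambda+J\Lambda J),
$$
$$
\delta_\mu(\Lambda):=\mu(\Lambda\cdot,\cdot)+\mu(\cdot,\Lambda\cdot)-\Lambda\mu(\cdot,\cdot).
$$
By \cite[Theorem 5.1]{L}, if $\frac{d}{dt}\mu=\delta_\mu(P_\mu+\Ricac_\mu)$, then the SCF-solution with the same starting point is at each time equivalent, via a Lie group isomorphism, to $(G_{\mu(t)},\omega_0,g_0)$. We need a rescaled and gauged version of this fact. A dot denotes the derivative with respect to $\tau=\log t$.

\begin{lemma}\label{gauge}
Let $\mu(\tau)$ be a curve of brackets as above such that
\begin{equation}\label{BF}
\dot\mu=\unm\mu+\delta_\mu(P_\mu+\Ricac_\mu+\Omega),
\end{equation}
where $\Omega(\tau)\in\ug(n)$ is continuous. If $(\omega(t),g(t))$ is the SCF-solution on $G_{\mu(0)}$ which equals $(\omega_0,g_0)$ at $t=1$, then it exists as long as $\mu(\log t)$ does, and $\frac1t(\omega(t),g(t))$ is equivalent via a Lie group isomorphism to $(G_{\mu(\log t)},\omega_0,g_0)$.
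\end{lemma}

\begin{proof}
Solve $\dot H=H\Omega$, $H(0)=I$, in $\U(n)$. By $\U(n)$-equivariance, $H\cdot\mu:=H\mu(H^{-1}\cdot,H^{-1}\cdot)$ solves \eqref{BF} with $\Omega=0$. Since $P_\mu$ and $\Ricci_\mu$ are quadratic in $\mu$, the curve $t^{-1/2}(H\cdot\mu)(\log t)$ solves the bracket flow. Finally, multiplying a bracket by $t^{1/2}$ amounts to dividing $(\omega_0,g_0)$ by $t$.
\end{proof}

An almost-K\"ahler structure is a {\it soliton} if the right-hand side of \eqref{SCF} equals $-2c(\omega,g)+\lca_Z(\omega,g)$ for some $c\in\RR$ and some complete vector field $Z$. It is {\it expanding} if $c<0$. On a simply connected Lie group, a sufficient condition is that
\begin{equation}\label{semi}
P=cI+\unm(D-JD^tJ), \qquad P^c+\Ricac=cI+\unm(D+D^t),
\end{equation}
for some derivation $D$ \cite[Definition 7.2]{L}. A soliton is {\it algebraic} if $P+\Ricac\in\RR I+\Der(\ggo)$.

\section{A family of almost-K\"ahler Lie algebras}\label{sec-fam}

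Let $\hg$ be an almost-K\"ahler Lie algebra, $\vg$ a hermitian vector space, and $\rho:\hg\longrightarrow\spg(\vg)$ a representation. Then the orthogonal semidirect product $\hg\ltimes_\rho\vg$, with $\vg$ abelian, is almost-K\"ahler. We now describe our choice of $\hg$ and $\vg$.

\subsection{The base}
For $m>0$, let $\hg(m)$ have adapted basis $\{X,Y_1,Y_2\}$ and nonzero brackets
$$
[X,Y_1]=m\bar Y_2, \qquad [X,Y_2]=-m\bar Y_1, \qquad [Y_1,Y_2]=-2m\bar X.
$$
It is $2$-step nilpotent. Its fundamental form is closed, since the only cyclic sum to be checked, that of $\omega_0([X,Y_1],Y_2)$, equals $-m+2m-m=0$. We take
$$
\hg=\hg_0\oplus\dots\oplus\hg_d, \qquad \hg_j=\hg(m_j),
$$
and denote the adapted basis of $\hg_j$ by $\{X_j,Y_{j1},Y_{j2}\}$.

\subsection{Two kinds of modules}
Given $A,B>0$ and $S\in\RR$, put $C:=AB/m$. The $\hg(m)$-module $U(A,B,S)$ has adapted basis $\{v_0,v_1,e_1,e_2\}$. The real span of these four vectors is invariant, and the nonzero values of the action on it are
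\begin{gather*}
\rho(X)v_0=Av_1, \qquad \rho(Y_a)v_1=Be_a, \qquad \rho(Y_a)v_0=Se_a \quad (a=1,2),\\
\rho(\bar Y_1)v_0=Ce_2, \qquad \rho(\bar Y_2)v_0=-Ce_1.
\end{gather*}
On the image of this span under $J$ the action is by minus the transposes. The only nonzero commutators are $[\rho(X),\rho(Y_a)]$, which send $v_0$ to $-ABe_a$, so $\rho$ is a symplectic representation. We write $U_j$ for the $\hg$-module on which $\hg_j$ acts in this way, with parameters $A_j,B_j,S_j$, and the other factors act trivially.

Given a nonzero $h=(h_0,\dots,h_d)\in\RR^{d+1}$, the $\hg$-module $V(h)$ has an adapted basis consisting of a vector $f$ and of one vector $f_l$ for each $l$ with $h_l\neq0$. For $y$ in the span of the $f_l,\bar f_l$, consider the following elements of $\spg(V(h))$:
$$
R_y:=\la\cdot,f\ra y-\la\cdot,\bar y\ra\bar f, \qquad T:=\la\cdot,f\ra\bar f.
$$
They satisfy $[R_y,R_{y'}]=-2\omega_0(y,y')T$ and $[T,R_y]=0$. We therefore get a representation by setting, whenever $h_l\neq 0$,
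$$
\rho(Y_{l1})=\sqrt{|h_l|}\,R_{f_l}, \qquad \rho(Y_{l2})=\sgn(h_l)\sqrt{|h_l|}\,R_{\bar f_l}, \qquad \rho(\bar X_l)=\frac{h_l}{m_l}T,
$$
and letting all other basis vectors act trivially.

For $L\in\RR_{>0}^{d+1}$ and $0\leq j\leq d$, let $V_j^\pm(L)$ be the sum of the $2^d$ modules $V(h)$ such that $|h_l|=L_l$ for all $l$ and $\pm h_j>0$. Summing over these $h$ gives
\begin{equation}\label{signs}
\sum h_j=\pm2^dL_j, \qquad \sum h_l=0\quad(l\neq j), \qquad \sum h_lh_{l'}=0\quad(l\neq l').
\end{equation}

\subsection{The family}
We fix the following {\it data}: a positive integer $K$, a small rational number $\eta>0$, and for each $i=0,\dots,N$,
$$
j(i)\in\{0,\dots,d\}, \qquad w_i\in\QQ, \qquad c_i=(1,c_{i1},\dots,c_{id})\in\QQ_{>0}^{d+1},
$$
with $w_0=0$. We consider the Lie algebras $\ggo=\hg\ltimes\vg$, where
$$
\vg=\bigoplus_{j=0}^d\Big(U_j\oplus V(\ell_j\mathbf{e}_j)\oplus V(-\ell_j\mathbf{e}_j)\Big)^{\oplus K}\oplus\bigoplus_{i=0}^N\Big(V^+_{j(i)}(L_i^+)\oplus V^-_{j(i)}(L_i^-)\Big)
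$$
and $\mathbf{e}_0,\dots,\mathbf{e}_d$ is the canonical basis of $\RR^{d+1}$. The parameters are expressed in terms of the {\it variables}
\begin{equation}\label{var}
\alpha_j,\beta_j,r_j,\zeta_j>0, \quad s_j\in\RR, \qquad \theta_i>0,\quad \kappa_i>-1/\eta, \qquad x\in\RR^d,
\end{equation}
where $\kappa_0=0$, as follows. Omitting the index $j$, we set
$$
A=\sqrt\alpha,\quad B=\sqrt\beta,\quad C=r/B,\quad m=AB/C,\quad S=\eta sB,\quad \ell=\zeta\beta.
$$
With $y:=(1,e^{x_1},\dots,e^{x_d})$ and $n_l:=\ell_l/\sqrt{\zeta_lr_l}$, we set
\begin{equation}\label{L}
L^+_{il}=c_{il}\,\theta_i\,y_l\,n_l, \qquad L^-_{il}=(1+\eta\kappa_i)(1+\eta w_i\delta_{l,j(i)})\,L^+_{il}.
\end{equation}

\begin{lemma}\label{orbit}
For fixed data, all these Lie algebras are $3$-step nilpotent and lie in a single $\Spe(\omega_0)$-orbit. They thus define a smooth family of left-invariant compatible metrics on one symplectic Lie group $(G,\omega)$. The group $G$ admits a lattice.
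\end{lemma}

\begin{proof}
The third term of the lower central series is spanned by the vectors $e_1,e_2,\bar v_0,\bar f$ of the various modules, and these are central.

Rescaling a vector of an adapted basis, and its image under $J$ by the inverse factor, is a symplectic change of basis. Rescaling $Y_{l1},Y_{l2}$ multiplies the parameter $h_l$ of all the modules $V(h)$ by a common factor. Rescaling $f$ in one module $V(h)$ multiplies its vector $h$ by any given positive number. By \eqref{L}, we can therefore achieve $\ell_j=1$, $L^+_{il}=c_{il}$ and $L^-_{il}=(1+\eta w_i\delta_{l,j(i)})c_{il}$. Next we rescale $X_j$ to get $m_j=1$. Finally, a triangular change of $v_0,v_1$ and a rescaling of $e_1,e_2$ in each $U_j$, extended symplectically, give $A_j=B_j=1$ and $S_j=0$. These changes depend smoothly on the variables, and the resulting bracket does not depend on them.

On replacing $f_l,\bar f_l$ by $|h_l|^{1/2}f_l,|h_l|^{-1/2}\bar f_l$, all structure constants of this bracket become rational. Hence $G$ has a lattice by Malcev's criterion.
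\end{proof}

\section{Bracket flow}\label{sec-BF}

For each $j$, again omitting the index, we write
$$
\gamma=C^2,\quad \sigma=S^2,\quad z=\ell^2/m^2,\qquad \xi=z-\alpha,\qquad \chi=\gamma-\beta-\sigma-2\ell.
$$
For a module $V(h)$ we define $\nu(h)$ by
\begin{equation}\label{nu}
2\nu(h)=\sum_l\left(2|h_l|+h_l^2/m_l^2\right),
\end{equation}
and we put $\nu_i^\pm:=\nu(L_i^\pm)$.

\begin{lemma}\label{curv}
The operators $P$ and $\Ricac$ preserve each $\hg_j$ and each of the modules $U_j$ and $V(h)$. They are given as follows.
\begin{itemize}
\item[(i)] $PY_{j1}=-u_j\bar Y_{j2}$, $PY_{j2}=u_j\bar Y_{j1}$, and $P$ vanishes on the other basis vectors, where
$$
u_j=2^d\sum_{i:\,j(i)=j}(L^-_{ij}-L^+_{ij}).
$$
\item[(ii)] $\Ricac X_j=a_jX_j$, and $\Ricac Y_{j1}=b_jY_{j1}$, $\Ricac Y_{j2}=b_jY_{j2}$, where
$$
2a_j=K\xi_j-3m_j^2+\frac{2^{d-1}}{m_j^2}\sum_{i,\pm}(L^\pm_{ij})^2, \qquad
2b_j=K\chi_j-3m_j^2-2^d\sum_{i,\pm}L^\pm_{ij}.
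$$
\item[(iii)] On the span of $v_0,v_1,e_1,e_2$ in $U_j$,
$$
\Ricac=\operatorname{Diag}(\lambda_0,\lambda_1,\lambda_2,\lambda_2)-SB(E+E^t),
$$
where $E=\la\cdot,v_0\ra v_1$ and
$$
\lambda_0=-\unm\alpha-\gamma-\sigma, \qquad \lambda_1=\unm\alpha-\beta, \qquad \lambda_2=\unm(\beta+\gamma+\sigma).
$$
\item[(iv)] On $V(h)$, $\Ricac f=-\nu(h)f$ and $\Ricac f_l=0$.
\end{itemize}
Since $\Ricac$ anti-commutes with $J$, these formulas determine it.
\end{lemma}

\begin{proof}
The derived algebra is contained in the sum of $\vg$ and the center of $\hg$. For $Z\in\vg$, $\ad Z$ maps $\hg$ to $\vg$ and kills $\vg$, so $\tr(J\ad Z)=0$. The operator $\rho(\bar Y_{ja})$ vanishes outside the modules $U_j$, where it preserves two subspaces interchanged by $J$, so $\tr(J\ad\bar Y_{ja})=0$. Since $\tr(JT)=-1$, we have $\tr(J\ad\bar X_j)=-\sum h_j/m_j$, where the sum is over all summands $V(h)$ of $\vg$. By \eqref{p}, the only nonzero components of $p$ are thus
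$$
p(Y_{j1},Y_{j2})=m_j\tr(J\ad\bar X_j)=-\sum h_j=u_j,
$$
where we used \eqref{signs}. This proves (i).

It follows from \eqref{ric} that $\Ricci$ preserves $\hg$ and $\vg$, and that
$$
\la\Ricci Z,Z'\ra=\la\Ricci_\hg Z,Z'\ra-\unm\tr\rho(Z)\rho(Z')^t, \qquad
\Ricci|_\vg=\unm\sum_Z[\rho(Z),\rho(Z)^t].
$$
Here $Z,Z'\in\hg$ in the first formula, and $Z$ runs over an orthonormal basis of $\hg$ in the second.

The operator $\Ricci_\hg$ is diagonal, with eigenvalues $-m^2$, $-\frac52m^2$, $2m^2$, $\unm m^2$ on $X$, $Y_a$, $\bar X$, $\bar Y_a$, respectively. Each copy of $U_j$ adds $-\alpha$, $-\beta-\sigma$, $0$, $-\gamma$ to these. It also adds $SC$ to the entry $(Y_1,\bar Y_2)$ and $-SC$ to the entry $(Y_2,\bar Y_1)$. This off-diagonal part commutes with $J$ and so does not contribute to $\Ricac$. Each $V(h)$ adds $-|h_l|$ to the diagonal entries of $Y_{l1}$ and $Y_{l2}$, and $-\unm h_lh_{l'}/(m_lm_{l'})$ to the entry $(\bar X_l,\bar X_{l'})$. For $l\neq l'$ the latter terms cancel by \eqref{signs}. As
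$$
2a=\la\Ricci X,X\ra-\la\Ricci\bar X,\bar X\ra, \qquad 2b=\la\Ricci Y_1,Y_1\ra-\la\Ricci\bar Y_1,\bar Y_1\ra,
$$
part (ii) follows.

The operator $\Ricci|_\vg$ is symmetric and lies in $\spg(\vg)$, so it equals $\Ricac|_\vg$. In $U_j$, let $\Pi$ be the projection onto $\la e_1,e_2\ra$ and $v:=Sv_0+Bv_1$. The contributions of $X$, of the two $Y_a$ and of the two $\bar Y_a$ are, respectively,
$$
\unm\alpha(v_1v_1^t-v_0v_0^t), \qquad \unm(\beta+\sigma)\Pi-vv^t, \qquad \unm\gamma\Pi-\gamma v_0v_0^t,
$$
which gives (iii). In $V(h)$ one has
$$
[R_{f_l},R_{f_l}^t]+[R_{\bar f_l},R_{\bar f_l}^t]=2(\bar f\bar f^t-ff^t)=2[T,T^t],
$$
which gives (iv).
\end{proof}

Let $\Omega\in\ug(n)$ be the complex linear extension of $-SB(E-E^t)$ on each copy of each $U_j$, and zero elsewhere. We also set
\begin{equation}\label{psi}
\psi_j:=\unm-\sigma_j+\unm(\xi_j-\chi_j), \qquad \eps:=1/K.
\end{equation}

\begin{proposition}\label{ode}
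A curve in the family solves \eqref{BF}, with this $\Omega$, provided that its variables satisfy the following system, in which the first five equations hold for each $j$:
\begin{align}
\eps\,\dot\alpha/\alpha&=\xi+\eps\,\Xi, \label{o1}\\
\eps\,\dot\beta/\beta&=\chi+\eps\,\Xi', \label{o2}\\
\dot r/r&=1-2(\beta+\gamma+\sigma), \label{o3}\\
\dot\zeta/\zeta&=3\beta+\gamma+\sigma-\alpha-2\ell-z, \label{o4}\\
\dot s&=-(\alpha+\beta+\gamma+\sigma)s+\frac{C}{B}\,\frac{u}{\eta}, \label{o5}\\
\dot\theta_i/\theta_i&=\psi_0-2\nu_i^+, \label{o6}\\
\dot\kappa_i&=2(1+\eta\kappa_i)\,\frac{\nu_i^+-\nu_i^-}{\eta}, \label{o7}\\
\dot x_l&=\psi_l-\psi_0. \label{o8}
\end{align}
The functions $\Xi_j,\Xi'_j$ and the right-hand sides of \eqref{o3}--\eqref{o8} do not depend on $K$. They are smooth in the variables and in $\eta$, including at $\eta=0$.
\end{proposition}

\begin{proof}
The operator $\Lambda:=P+\Ricac+\Omega$ preserves $\hg$ and acts on $\vg$ by an element of $\spg(\vg)$. On the span of $v_0,v_1,e_1,e_2$ it equals $\operatorname{Diag}(\lambda_0,\lambda_1,\lambda_2,\lambda_2)-2SB\,E$. Equation \eqref{BF} consists of an equation for the bracket of $\hg$ together with
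$$
\dot\rho(Z)=\unm\rho(Z)+\rho(\Lambda Z)+[\rho(Z),\Lambda], \qquad Z\in\hg.
$$
Note that $P|_\hg$ is a derivation of $\hg$, and that $\rho(PZ)=0$ on every $V(h)$. Evaluating on the basis vectors, we find that these equations amount to
\begin{gather*}
\dot m/m=\unm+a+2b, \qquad \dot A/A=\unm+a+\lambda_0-\lambda_1,\\
\dot B/B=\unm+b+\lambda_1-\lambda_2, \qquad \dot C/C=\unm-b+\lambda_0-\lambda_2,\\
\dot S=(\unm+b+\lambda_0-\lambda_2-2\beta)S+uC,
\end{gather*}
for each $j$, and to
\begin{equation}\label{h}
\dot h_l/h_l=1+2b_l-2\nu(h)
\end{equation}
for each summand $V(h)$. The equation for $C$ agrees with $C=AB/m$. The equation for the coefficient $h_l/m_l$ of $\rho(\bar X_l)$ follows from those for $h_l$ and $m_l$.

Substituting the values of $\lambda_0,\lambda_1,\lambda_2$, and applying \eqref{h} to $h=\pm\ell_j\mathbf{e}_j$, we get
\begin{align*}
\dot\alpha/\alpha&=1+2a-2\alpha+2\beta-2\gamma-2\sigma, &
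\dot\beta/\beta&=1+2b+\alpha-3\beta-\gamma-\sigma,\\
\dot\gamma/\gamma&=1-2b-\alpha-\beta-3\gamma-3\sigma, &
\dot\ell/\ell&=1+2b-2\ell-z.
\end{align*}
In view of Lemma \ref{curv}, (ii), and of $r^2=\beta\gamma$, $\zeta=\ell/\beta$, $\eta s=S/B$, these four equations and the one for $S$ are equivalent to \eqref{o1}--\eqref{o5}. They imply that
$$
\dot n_l/n_l=\dot\ell_l/\ell_l-\unm\dot\zeta_l/\zeta_l-\unm\dot r_l/r_l=1+2b_l-\psi_l.
$$
By \eqref{L}, equations \eqref{o6}--\eqref{o8} now give $\dot L^\pm_{il}/L^\pm_{il}=1+2b_l-2\nu_i^\pm$, which is \eqref{h} for the remaining modules. The condition $\kappa_0=0$ is preserved because $w_0=0$. The smoothness at $\eta=0$ holds because $L_i^--L_i^+$ is divisible by $\eta$.
\end{proof}

\section{Invariant manifolds}\label{sec-slow}

We prove in this section parts (i) and (ii) of Theorem \ref{main}. The system in Proposition \ref{ode} has three time scales, and we reduce it by applying twice the following standard result.

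\begin{theorem}[Fenichel {\cite[Theorem 9.1]{Fen}}, see also \cite{Jns}]\label{fen}
Consider a system
$$
\mathsf{v}'=\mathsf{f}(\mathsf{v},\mathsf{w},\eps), \qquad \mathsf{w}'=\eps\,\mathsf{g}(\mathsf{v},\mathsf{w},\eps),
$$
of class $C^{k+1}$, $k\geq1$. Assume that $\mathsf{f}(\cdot,\cdot,0)$ vanishes on a graph $\mathsf{v}=\Phi_0(\mathsf{w})$, and that all the eigenvalues of $\partial_{\mathsf{v}}\mathsf{f}$ have negative real part there. Then, for $\mathsf{w}$ in a given compact subset of the domain of $\Phi_0$ and $|\eps|$ small, there is a function $\Phi(\mathsf{w},\eps)$, jointly of class $C^k$, such that $\Phi(\cdot,0)=\Phi_0$ and each graph $\mathsf{v}=\Phi(\mathsf{w},\eps)$ is locally invariant.
\end{theorem}

For the moment $j(i),w_i,c_i$ are fixed, and we regard $\eps$ and $\eta$ as real parameters in the system \eqref{o1}--\eqref{o8}.

\subsection{First reduction}
In terms of the variables,
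$$
\xi=\frac{\zeta^2r^2}{\alpha}-\alpha, \qquad \chi=\frac{r^2}{\beta}-\beta(1+2\zeta+\eta^2s^2).
$$
Both vanish exactly when
\begin{equation}\label{crit}
\alpha=\zeta r, \qquad \beta=r/R, \qquad\mbox{where}\quad R:=\sqrt{1+2\zeta+\eta^2s^2}.
\end{equation}
The Jacobian of $(\xi,\chi)$ with respect to $(\alpha,\beta)$ is diagonal with negative entries. So Theorem \ref{fen} applies in the time $\tau/\eps$, with $\mathsf{v}=(\alpha_j,\beta_j)_j$ and with $\mathsf{w}$ consisting of the other variables and the constant $\eta$. Over any prescribed compact set, we get an invariant graph of class $C^{k+3}$ which reduces to \eqref{crit} at $\eps=0$. On this graph, $\xi_j$ and $\chi_j$ are $\eps$ times functions of class $C^{k+2}$.

From now on we take
$$
\eps=\eta^3.
$$
On the graph we are left with \eqref{o3}--\eqref{o8}. Since $\sigma=\eta^2\beta s^2$, equations \eqref{psi} and \eqref{o8} give
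\begin{equation}\label{slow}
\dot x_l=\eta^2\left(\beta_0s_0^2-\beta_ls_l^2+\eta\,G_l\right),
\end{equation}
for some $C^{k+2}$ functions $G_l$ of $\eta$ and the remaining variables.

\subsection{Second reduction}
We now set $\eta=0$ in \eqref{o3}--\eqref{o7} and freeze $x$. Then $R=\sqrt{1+2\zeta}$ and
$$
\gamma=rR, \quad \ell=\zeta r/R, \quad z=\alpha=\zeta r, \quad \sigma=0, \quad \psi_j=\unm, \quad n_l=\ell_l/\sqrt{z_l}=m_l.
$$
Thus $L_{il}:=L^\pm_{il}=c_{il}\theta_iy_lm_l$, and the equations become
\begin{align*}
\dot\zeta/\zeta&=2r\,(2/R-\zeta),\\
\dot r/r&=1-2r\,(R+1/R),\\
\dot\theta_i/\theta_i&=\unm-2\theta_i\sum_lm_lc_{il}y_l-\theta_i^2\sum_l c_{il}^2y_l^2,\\
\dot\kappa_i&=-2\sum_l\left(L_{il}+L_{il}^2/m_l^2\right)\left(\kappa_i+w_i\delta_{l,j(i)}\right),\\
\dot s_j&=-(\alpha_j+\beta_j+\gamma_j)s_j+R_j\,\hat u_j,
\end{align*}
where
$$
\hat u_j:=2^d\sum_{i:\,j(i)=j}L_{ij}(\kappa_i+w_i).
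$$
This system has a unique equilibrium for each $x$, which is found by solving the equations in the order listed. At the equilibrium the Jacobian is lower triangular with negative diagonal entries.

The first two equations give $\zeta\sqrt{1+2\zeta}=2$ and $r=\unm(R+1/R)^{-1}$. Hence $\alpha,\beta,\gamma,R,m$ take positive values $\alpha_*,\beta_*,\gamma_*,R_*,m_*$ which do not depend on $j$, on $x$ or on the data. For $y\in\RR^{d+1}_{>0}$, let $\Theta(y)$ be the positive root of
\begin{equation}\label{Theta}
2m_*\Theta\sum_ly_l+\Theta^2\sum_ly_l^2=\unm,
\end{equation}
and put
$$
\phi_j(y):=m_*y_j\Theta(y), \qquad \dca_j:=y_j\frac{\partial}{\partial y_j}.
$$
Write $c_iy$ for the componentwise product. The third equation gives $\theta_i=\Theta(c_iy)$, so $L_{il}=\phi_l(c_iy)$. Applying $\dca_j$ to \eqref{Theta} yields
$$
\sum_l\left(\phi_l+\phi_l^2/m_*^2\right)\left(\dca_j\log\Theta+\delta_{lj}\right)=0,
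$$
so the fourth equation gives $\kappa_i=w_i(\dca_{j(i)}\log\Theta)(c_iy)$. Consequently,
\begin{equation}\label{uhat}
\hat u_j(x)=2^d\sum_{i:\,j(i)=j}w_i\,(\dca_j\phi_j)(c_iy), \qquad s_j=\frac{R_*\,\hat u_j(x)}{\alpha_*+\beta_*+\gamma_*}.
\end{equation}

Choose the compact set in the first reduction so that it contains a neighborhood of these equilibria, for all $x$ near $\overline\bca$. By \eqref{slow}, Theorem \ref{fen} applies a second time, with $\mathsf{w}=x$ and small parameter $\eta$. We have proved the following.

\begin{proposition}\label{red}
For small $\eta>0$ and $\eps=\eta^3$, the system \eqref{o1}--\eqref{o8} has a locally invariant manifold which is a $C^k$ graph over $x\in\overline\bca$. As $\eta\to0$, this graph converges in $C^k$ to the family of equilibria described above. The flow on it is given by $\dot x=\eta^2F^\eta(x)$, where $F^\eta$ converges in $C^k(\overline\bca)$ to the vector field with components
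$$
F^0_l=c_*\left(\hat u_0^2-\hat u_l^2\right), \qquad c_*:=\frac{\beta_*R_*^2}{(\alpha_*+\beta_*+\gamma_*)^2}>0.
$$
\end{proposition}

\subsection{Choice of the data}
We may assume that $\uca$ is open. Pick $M>\max_l\sup|F_l|$. The smooth positive functions
$$
\sqrt{M/c_*}, \qquad \sqrt{(M-F_l)/c_*} \quad (l=1,\dots,d),
$$
would give $F^0=F$ if they were equal to $\hat u_0,\dots,\hat u_d$. By Lemma \ref{dense} in the appendix, they can be approximated in $C^k(\overline\bca)$ by functions of the form \eqref{uhat}. We can thus choose $N$ and $j(i),w_i,c_i$, for $1\leq i\leq N$, so that
\begin{equation}\label{choice}
F^0\in\uca \qquad\mbox{and}\qquad \hat u_j>0 \quad\mbox{on } \overline\bca \mbox{ for all } j.
\end{equation}

The index $i=0$ has no influence on \eqref{uhat}, and its only purpose is to make $x$ visible in the geometry. We take $j(0)=0$ and $c_0=(1,q,q^2,\dots,q^d)$, where $q>0$ is a small rational number. Finally, we take $\eta$ to be the inverse of a large integer, and $K=\eta^{-3}$.

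Let $\mu_x$ be the bracket over $x$ in the invariant manifold. Let $g_x$ be the corresponding metric on $(G,\omega)$ given by Lemma \ref{orbit}, and let $\wt F:=F^\eta$. For small $\eta$ we have $\wt F\in\uca$, and part (i) of Theorem \ref{main} follows from Lemma \ref{gauge} and Propositions \ref{ode} and \ref{red}. Part (ii) is the next lemma.

\begin{lemma}\label{inj}
If first $q$ and then $\eta$ are chosen small enough, the metrics $g_x$, $x\in\overline\bca$, are pairwise non-homothetic.
\end{lemma}

\begin{proof}
By Wilson's theorem \cite{Wls}, two simply connected nilpotent Lie groups with left-invariant metrics are isometric only if their Lie algebras are isometrically isomorphic. Hence the spectrum of $\Gr_\mu/|\mu|^2$ is a homothety invariant.

The operator $\Gr_\mu$ preserves $\hg$ and each module, and its image is the derived algebra. On $V(h)$ it is diagonal, with eigenvalue $0$ on $f$, $2|h_l|$ on $f_l$ and $\bar f_l$, and $4\nu(h)$ on $\bar f$. As $\eta\to0$, the blocks of $\Gr_{\mu_x}$ other than those coming from $i=0$ converge, uniformly in $x$ and without drop of rank, to limits which do not depend on $q$. For the blocks coming from $i=0$, we have
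$$
L^\pm_{0l}\longrightarrow m_*\,q^l\,y_l\,\Theta(1,qy_1,\dots,q^dy_d) \qquad\mbox{in } C^1(\overline\bca).
$$
Here $\Theta$ is smooth and positive near $(1,0,\dots,0)$. Therefore, for small $q$ and then small $\eta$, the $d$ smallest distinct positive eigenvalues of $\Gr_{\mu_x}$ are $2L^+_{01}>\dots>2L^+_{0d}$. It follows that the numbers
$$
I_l(x):=\log\big(KL^+_{0l}/|\mu_x|^2\big), \qquad l=1,\dots,d,
$$
depend only on the homothety class of $g_x$.

As $\eta\to0$, the function $|\mu_x|^2/K$ converges in $C^1$ to a positive constant, because only the repeated modules contribute to the limit. So $I_l$ converges in $C^1$ to
$$
\mbox{const}+x_l+\log\Theta(1,qy_1,\dots,q^dy_d).
$$
The differential of $(I_1,\dots,I_d)$ is thus as close to the identity as we wish. Since $\overline\bca$ is convex, this map is injective.
\end{proof}

\section{Self-similar solutions and limits}\label{sec-self}

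\begin{proof}[Proof of Theorem \ref{main}, (iii)]
Assume that $\wt F(x)=0$. Then $\mu_x$ is a stationary solution of \eqref{BF}. As $\delta_\mu(I)=\mu$, this means that
$$
D:=\unm I+P+\Ricac+\Omega
$$
is a derivation. Now $P$ is self-adjoint with respect to $\omega_0$, the operator $\Ricac$ is symmetric and belongs to $\spg(\omega_0)$, and $\Omega\in\ug(n)$. Taking the self-adjoint parts of $D$ with respect to $\omega_0$ and to $g_0$, we obtain \eqref{semi} with $c=-\unm$. So $(\omega,g_x)$ is an expanding soliton.

If it were algebraic, then $\Omega+c'I$ would be a derivation for some $c'\in\RR$, and so $\Omega$ would preserve the derived algebra. In $U_j$, the vector $v_1$ belongs to the derived algebra, $v_0$ is orthogonal to it, and $\Omega v_1=S_jB_jv_0$. Hence $S_j=0$. But for small $\eta$ we have $S_j=\eta s_jB_j>0$ by \eqref{uhat} and \eqref{choice}, a contradiction.

Conversely, assume that $(\omega,g_x)$ is a soliton, with complete vector field $Z$. Let $\ig$ be the finite-dimensional Lie algebra of vector fields preserving $\omega$ and $g_x$. Curvature tensors are $\ig$-invariant, and hence so are $\lca_Z\omega$ and $\lca_Zg_x$, by the soliton equation. This gives $[Z,\ig]\subset\ig$, so the flow of $Z$ preserves $\ig$. The self-similar solution generated by $Z$ is therefore $\ig$-invariant, and in particular left-invariant. By uniqueness for ordinary differential equations, it is the solution in part (i). The metrics along the integral curve of $\wt F$ through $x$ are then homothetic to $g_x$, and part (ii) implies that $\wt F(x)=0$.
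\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-lim}]
Take a ball containing $\sca$. By the structural stability of hyperbolic sets \cite[Section 18.2]{KH}, any vector field $\wt F$ which is $C^1$-close to the given one has an invariant set $\wt\sca$, without zeros, on which its flow is orbit equivalent to the flow on $\sca$. Apply Theorem \ref{main}, and start SCF at $(\omega,g_x)$, where $x\in\wt\sca$ has forward limit set $\wt\sca$.

By (i), the solution is immortal and each $g(t)/t$ is isometric to a member of a compact family of left-invariant metrics. Thus $|\mathrm{Rm}(g(t))|\leq C/t$. The solution descends to $\Gamma\backslash G$ for any lattice $\Gamma$. If $x_i\to x'$, then $g_{x_i}\to g_{x'}$ smoothly on compact subsets of $G$. Hence the blow-down limits are exactly the manifolds $(G,\omega,g_{x'})$ with $x'\in\wt\sca$. They are pairwise inequivalent by (ii), the rescaled flow acts on them as the flow of $\eta^2\wt F$ by (i), and none is a soliton by (iii).
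\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor-br} and \ref{cor-sol}]
Let $F$ be a planar vector field with a hyperbolic closed orbit. Then $\wt F$ also has a closed orbit, say of period $\tau_0$. By (i), the corresponding solution is defined for all $t>0$, and it satisfies $(\omega(a),g(a))=a\,\vp^*(\omega(1),g(1))$ with $a=e^{\tau_0/\eta^2}$. Uniqueness and the scaling invariance of the flow extend this identity to all $t$. The solution is not a soliton by (iii). A monotone function invariant under scaling and automorphisms must be constant along it, which proves Corollary \ref{cor-br}.

For Corollary \ref{cor-sol}, take $d=1$ and a function $F$ with $N$ simple zeros. These zeros persist for $\wt F$, and (ii) and (iii) apply.
\end{proof}

\begin{remark}
The groups we construct have very large dimension, and our solutions have many symmetries. We do not know the smallest dimension in which a closed orbit occurs, nor whether a closed orbit or a strange attractor can attract an open set of all left-invariant almost-K\"ahler structures.
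\end{remark}

\section{Appendix: a density lemma}\label{app}

The argument below is a variant of the one in Wiener's Tauberian theorem. Recall that $y=(1,e^{x_1},\dots,e^{x_d})$.

\begin{lemma}\label{dense}
For each $j$, the rational linear combinations of the functions
$$
x\longmapsto(\dca_j\phi_j)(cy), \qquad c=(1,c_1,\dots,c_d)\in\QQ_{>0}^{d+1},
$$
are dense in $C^\infty(\RR^d)$.
\end{lemma}

\begin{proof}
The function $\phi_j$ is homogeneous of degree zero on $\RR_{>0}^{d+1}$. We identify such functions with functions of $x$. Then $\dca_l=\partial/\partial x_l$ for $l\geq1$, $\dca_0=-\sum_l\partial/\partial x_l$, and multiplication of $y$ by $c$ is a translation. By continuity, the closure of the set in the statement is the closed real span $W$ of all translates of $\dca_j\phi_j$. This space is invariant under translation, hence under differentiation, so it contains all translates of
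$$
\Psi:=\dca_0\cdots\dca_d\,\phi_j=y_0\cdots y_d\;\partial_0\cdots\partial_d\,\phi_j, \qquad \partial_l=\partial/\partial y_l.
$$

We claim that $\Psi$ is a nonzero element of $L^1(\RR^d)$. By \eqref{Theta},
$$
\phi_j=\frac{m_*y_j}{2|y|^2}\Big(\sqrt\Delta-2m_*\sum_l y_l\Big), \qquad \Delta:=4m_*^2\Big(\sum_l y_l\Big)^2+2|y|^2.
$$
Thus $\partial_0\cdots\partial_d\,\phi_j$ is smooth on $\RR^{d+1}\smallsetminus\{0\}$ and homogeneous of degree $-(d+1)$. Therefore
$$
|\Psi|\leq C\,\frac{\min_ly_l}{\max_ly_l}\leq Ce^{-\max_l|x_l|},
$$
and $\Psi$ is integrable. Moreover,
$$
\partial_0\cdots\partial_d\,\phi_j=Q_1+\Delta^{-d-1/2}\Big(C'\,\frac{y_j}{|y|^2}\prod_l\partial_l\Delta+\Delta\,Q_2\Big),
$$
where $C'\neq0$ and $Q_1,Q_2$ are rational functions whose denominators are powers of $|y|^2$. The positive definite quadratic form $\Delta$ is irreducible in $\RR[y_0,\dots,y_d]$, and it divides none of $y_j$, $|y|^2$, $\partial_l\Delta$. So the expression in parentheses is not identically zero. Since $\sqrt\Delta$ is not a rational function, $\Psi\neq0$.

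Let now $\mathsf{T}$ be a compactly supported distribution which annihilates $W$. Then the convolution of $\mathsf{T}$ with the reflection of $\Psi$ is zero. The Fourier transform of $\Psi$ is continuous and not identically zero, so that of $\mathsf{T}$ vanishes on a nonempty open set. Being real analytic, it vanishes everywhere, and $\mathsf{T}=0$. By the Hahn-Banach theorem, $W=C^\infty(\RR^d)$.
\end{proof}

\end{document}
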